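\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\renewcommand{\epsilon}{\varepsilon}

\title[Large deviations detect metastability]
{Large deviations detect metastability: necessary and sufficient
conditions for the $\Gamma$-convergence of the level two rate
functionals of non-reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X^{(n)}_t$ be irreducible continuous-time Markov chains on finite
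sets of arbitrary size, with level two large deviations rate
functionals $\ms I_n$. Metastability at a time-scale $\theta_n$ is
known to lead to the $\Gamma$-convergence of $\theta_n\ms I_n$ to the
rate functional of the reduced chain. We prove the converse, without
reversibility and without any mixing hypothesis. When the reduced chain
is irreducible and has at least two states, this yields a necessary and
sufficient condition for $\Gamma$-convergence in total variation. In
general, the converse holds on every communicating class which is not a
singleton, and it fails on singletons. We also show that uniform mixing
at one time-scale produces, along a subsequence, the whole metastable
hierarchy and the full $\Gamma$-expansion of $\ms I_n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec0}

For each $n\ge 1$, let $(X^{(n)}_t:t\ge 0)$ be an irreducible
continuous-time Markov chain on a finite set $V_n$, with generator
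$\ms L_n$ and stationary state $\pi_n$. By the theorem of Donsker and
Varadhan \cite{dv75}, the probability that the empirical measure
$t^{-1}\int_0^t\delta_{X^{(n)}_s}\,ds$ lies near a measure $\mu$ decays
as $\exp\{-t\,\ms I_n(\mu)\}$, where
\begin{equation}
\label{01}
\ms I_n(\mu)\;:=\;\sup_{u>0}\,-\int_{V_n}\frac{\ms L_n u}{u}\,d\mu\;.
\end{equation}

Suppose that $V_n$ does not depend on $n$ and that products of jump
rates with the same number of factors are mutually comparable. Landim
\cite{l23} proved that in this case
\begin{equation}
\label{02}
\ms I_n\;=\;\ms I^{(0)}\;+\;\sum_{p=1}^{\mf q}
\frac 1{\theta^{(p)}_n}\,\ms I^{(p)}\;,
\end{equation}
in the sense that $\theta^{(p)}_n\ms I_n$ $\Gamma$-converges to
$\ms I^{(p)}$. Here $\theta^{(p)}_n$ are the metastable time-scales, and
$\ms I^{(p)}$ is the rate functional of the reduced chain which
describes the jumps among the wells at the scale $\theta^{(p)}_n$.
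Reversible versions had appeared in \cite{gm17, bgl}. It was conjectured
in \cite{l23} that \eqref{02} holds for metastable dynamics in general.

The expansion has since been derived for the measure-current functional
\cite{kl}, for reversible chains on growing sets \cite{lms}, for
zero-range processes \cite{choi} and for diffusions
\cite{llm, lm26, ks26}. The most general results start from the
resolvent condition of Landim, Marcondes and Seo \cite{res}. Choi
\cite{choi} deduced $\Gamma$-convergence in the weak topology from this
condition when the reduced chain is irreducible. Kim and Seo \cite{ks26}
removed irreducibility, by an argument which applies to general Markov
processes, and obtained \eqref{02} whenever a complete metastable
hierarchy is given.

All these results pass from the dynamics to the functional. The
assertion that $\ms I_n$ encodes the metastable behavior calls for the
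opposite implication, which to our knowledge has not been proved. There
are reasons to doubt it. The functional $\ms I_n$ describes the limit
$t\to\infty$ at fixed $n$, whereas metastability concerns times of order
$\theta_n$, and for non-reversible chains $\ms I_n$ is not a Dirichlet
form. Indeed, we exhibit in Section \ref{sec1} a chain with
non-exponential holding times whose rate functional, projected on the
wells, is that of a two-state Markov chain. We also exhibit a chain
which does not mix although all atypical measures are infinitely costly.

The main result of this article, Theorem \ref{mt1}, shows that the
converse nevertheless holds if $\Gamma$-convergence is taken in total
variation. If $\theta_n\ms I_n$ converges in this sense to the rate
functional of an irreducible chain with at least two states, then
$X^{(n)}_t$ equilibrates inside the wells and, along subsequences, jumps
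among them as a Markov chain with that rate functional. Together with a
matching direct statement, this gives a necessary and sufficient
condition. Nothing is assumed about the sets $V_n$, the jump rates or
the stationary states. Theorem \ref{mt3} treats reducible limits, and
Theorem \ref{mt4} constructs the hierarchy, which is a hypothesis in
\cite{lms, ks26}, along a subsequence.

The proof of the converse rests on the following remark. Adding a
constant to a positive solution of $(\theta_n\ms L_n+F)u=0$ produces a
positive solution for another potential, and the same is true for the
adjoint equation. This places two curves on the zero set of the
principal eigenvalue. When the limit is the principal eigenvalue of a
Markov generator, the two constraints force equality in Jensen's
inequality, so that $u$ is asymptotically constant on the wells.

\section{Notation and Results}
\label{sec1}

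Denote by $\ms P(W)$ the set of probability measures on a finite set
$W$, by $\mu(F)$ the integral of $F$, by $\|\mu\|=\sum_x|\mu(x)|$ the
total variation norm, and by $\chi_B$ the indicator function of a set
$B$. A sequence of functions $F_n\colon V_n\to\bb R$ is \emph{bounded}
if $\sup_n\|F_n\|_\infty<\infty$. We write $\beta_n\prec\theta_n$ if
$\beta_n/\theta_n\to0$, and we often omit the index $n$.

\subsection*{The wells}

Fix a finite set $S$. A \emph{family of wells} consists of disjoint sets
$\ms E^j_n\subset V_n$, $j\in S$, and of probability measures $\pi^j_n$
concentrated on $\ms E^j_n$. No relation between $\pi^j_n$ and $\pi_n$
is required. Let $\Delta_n=V_n\setminus\cup_j\ms E^j_n$ and
$\chi_j=\chi_{\ms E^j_n}$. For $\omega\in\ms P(S)$,
$F\colon V_n\to\bb R$ and $f\colon S\to\bb R$, set
\begin{equation*}
\pi^\omega_n\,:=\,\sum_{j\in S}\omega_j\,\pi^j_n\;,\qquad
\bar F(j)\,:=\,\pi^j_n(F)\;,\qquad
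[f]\,:=\,\sum_{j\in S}f(j)\,\chi_j\;.
\end{equation*}
A sequence of sets $B_n\subset V_n$ is \emph{negligible} if
$\pi^j_n(B_n)\to0$ for all $j$. We write $F_n\approx G_n$ if
$\pi^j_n(|F_n-G_n|)\to0$ for all $j$. If this holds for all $j$ in a
subset $C$ of $S$, we say that $F_n\approx G_n$ on the wells of $C$.

Fix a time-scale $\theta_n>0$ and a Markov generator $\bb L$ on $S$,
possibly reducible. Its rate functional $\bb I$ is defined by
\eqref{01} with $\bb L$ in place of $\ms L_n$.

\begin{definition}
\label{d1}
The sequence $\theta_n\ms I_n$ $\Gamma$-converges in total variation to
$\bb I$ if the following conditions hold.
\begin{itemize}
\item[($\Gamma$1)] For every $K$,
$\;\sup\{\min_\omega\|\mu-\pi^\omega_n\|:\theta_n\ms I_n(\mu)\le K\}\to0$.
\item[($\Gamma$2)] If $\|\mu_n-\pi^\omega_n\|\to0$, then
$\liminf_n\theta_n\ms I_n(\mu_n)\ge\bb I(\omega)$.
\item[($\Gamma$3)] For every $\omega\in\ms P(S)$, there exist $\mu_n$
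such that $\|\mu_n-\pi^\omega_n\|\to0$ and
$\limsup_n\theta_n\ms I_n(\mu_n)\le\bb I(\omega)$.
\end{itemize}
\end{definition}

If $V_n$ and $\pi^j_n$ do not depend on $n$, this is precisely the
convergence established in \cite{l23}: the $\Gamma$-limit equals
$\bb I(\omega)$ at $\pi^\omega$ and $+\infty$ elsewhere. If the sets
$V_n$ lie in a metric space and the measures $\pi^j_n$ converge weakly
to linearly independent limits, it implies the corresponding
$\Gamma$-convergence for the weak topology.

\subsection*{Metastability}

Let $\mc R_\lambda=(\lambda-\theta_n\ms L_n)^{-1}$ be the resolvent of
the speeded-up chain. We use two conditions.

\begin{itemize}
\item[($\mf M_{\bb L}$)] For every $\lambda>0$ and every bounded
sequence $G_n$,
\begin{equation}
\label{03}
\mc R_\lambda G_n\;\approx\;\big[\,(\lambda-\bb L)^{-1}\bar G_n\,\big]\;.
\end{equation}
\item[($\mf N$)] For every $K$ and every negligible sequence $B_n$,
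\begin{equation*}
\lim_{n\to\infty}\,\sup\{\mu(B_n):\theta_n\ms I_n(\mu)\le K\}\;=\;0\;.
\end{equation*}
\end{itemize}

Condition $\mf M_{\bb L}$ expresses metastability. Start the speeded-up
chain from a measure with bounded density with respect to $\pi^j_n$, and
observe it at an independent exponential time. The condition says that
its law is then close in total variation to $\pi^\omega_n$, where
$\omega$ is the law at that time of the $\bb L$-chain started from $j$.
Condition $\mf N$ says that negligible sets contain no traps. It
follows from ($\Gamma$1). By Lemma \ref{l43}, it also holds if the chain
spends little time in negligible sets, whatever its starting point.

\subsection*{The equivalence}

\begin{theorem}
\label{mt1}
Let $\bb L$ be irreducible and $|S|\ge2$. The following are equivalent.
\begin{itemize}
\item[(a)] $\theta_n\ms I_n$ $\Gamma$-converges in total variation to
$\bb I$.
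\item[(b)] Condition $\mf N$ holds, and every subsequence has a further
subsequence along which $\mf M_{\bb L'}$ holds for some Markov generator
$\bb L'$ whose rate functional is $\bb I$.
\end{itemize}
If $\bb L$ is reversible, necessarily $\bb L'=\bb L$, so that {\rm (a)}
holds if and only if $\mf N$ and $\mf M_{\bb L}$ hold.
\end{theorem}

Condition $\mf M_{\bb L}$ involves all bounded functions, but only
typical starting points. The resolvent condition of \cite{res} involves
all starting points in the wells, but only functions which are constant
on each well. The next result shows that we recover it as well.

\begin{corollary}
\label{c1}
Assume {\rm (a)}. Along each subsequence provided by {\rm (b)}, there are
sets $\ms F^j_n\subset\ms E^j_n$ with $\pi^j_n(\ms F^j_n)\to1$ such
that, for all $\lambda>0$, $g\colon S\to\bb R$ and $j\in S$,
\begin{equation}
\label{04}
\lim_{n\to\infty}\,\max_{x\in\ms F^j_n}\Big|\,
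\mc R_\lambda\Big(\sum_{k\in S}g(k)\,\chi_{\ms F^k_n}\Big)(x)
-\big((\lambda-\bb L')^{-1}g\big)(j)\,\Big|\;=\;0\;.
\end{equation}
\end{corollary}

By \cite[Theorem 2.3]{res}, \eqref{04} is equivalent to metastability in
the sense of Beltr\'an and Landim \cite{bl2}. That is, from any starting
points in the sets $\ms F^j_n$, the speeded-up chain spends a vanishing
amount of time outside $\cup_k\ms F^k_n$, and the index of the well
visited by its trace on this union converges in law to the
$\bb L'$-chain.

Theorem \ref{mt1} is deduced from two results which hold for an
arbitrary generator $\bb L$.

\begin{theorem}
\label{mt2}
Assume $\mf M_{\bb L}$. Then {\rm ($\Gamma$2)} and {\rm ($\Gamma$3)}
hold, and {\rm ($\Gamma$1)} holds if and only if $\mf N$ does.
\end{theorem}

This is the counterpart in total variation of the transfer theorems of
\cite{choi, ks26}, and it contains the main theorem of \cite{l23}.
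Indeed, under the hypotheses of that article, the convergence of the
transition probabilities proved in \cite[Theorem 3.1]{bgl} gives, after
a Laplace transform, both $\mf M_{\bb L}$ and the assumption of Lemma
\ref{l43} at each metastable scale.

For a communicating class $C$ of $\bb L$, denote by $\bb L_C$ the
restriction of the matrix $\bb L$ to $C\times C$. It generates the chain
killed upon leaving $C$.

\begin{theorem}
\label{mt3}
Assume that $\theta_n\ms I_n$ $\Gamma$-converges in total variation to
$\bb I$, and let $C$ be a communicating class of $\bb L$ with $|C|\ge2$.
Every subsequence has a further subsequence along which there exist
\begin{itemize}
\item[(i)] an irreducible sub-Markov generator $\bb L'$ on $C$ such that
$\bb L'+f$ and $\bb L_C+f$ have the same principal eigenvalue for all
$f\colon C\to\bb R$,
\item[(ii)] sets $\ms F_n\subset\cup_{j\in C}\ms E^j_n$ with
$\pi^j_n(\ms F_n)\to1$ for all $j\in C$,
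\end{itemize}
such that, for all $\lambda>0$ and all bounded $G_n$ vanishing outside
$\ms F_n$,
\begin{equation}
\label{05}
\mc R_\lambda G_n\;\approx\;\big[\,(\lambda-\bb L')^{-1}\bar G_n\,\big]
\quad\text{on the wells of $C$}\;.
\end{equation}
If $C$ is closed, then $\bb L'$ is a Markov generator and \eqref{05}
holds for all bounded $G_n$.
\end{theorem}

\subsection*{Sharpness}

None of the restrictions in these statements can be removed. In the
examples below $\theta_n=1$. We use that on an oriented cycle with jump
rate $c$, the principal eigenvalue $\Lambda$ associated to a potential
$F$ solves
\begin{equation}
\label{06}
\prod_x\Big(1+\frac{\Lambda-F(x)}{c}\Big)\;=\;1\;,
\end{equation}
all factors being positive.

\smallskip\noindent\emph{Singletons.} Take an oriented cycle with $n^2$
sites and $c=n$, regarded as a single well with the uniform measure. By
\eqref{06}, $\Lambda=\pi_n(F)+O(1/n)$ for bounded $F$, so that
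$\Gamma$-convergence in total variation holds by Proposition \ref{p31}.
However, the chain travels only a distance of order $n$ in a time of
order one. Hence \eqref{03} fails for the indicator function of half of
the cycle.

\smallskip\noindent\emph{The topology.} Take the oriented cycle
$1\to2\to3\to4\to1$ with $c=1$ and wells $\{1,2\}$, $\{3,4\}$. For
$F=[f]$, equation \eqref{06} is the square of the equation for the cycle
with two sites. By duality, the projection of the rate functional on the
masses of the wells is the rate functional of a two-state Markov chain.
Yet a visit to a well lasts the sum of two exponential times. The
converse is therefore false in a topology which does not separate the
points of a well.

\smallskip\noindent\emph{Subsequences.} By \eqref{06}, the two
orientations of a cycle with three sites have the same rate functional,
and we may alternate them with the parity of $n$. See
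\cite[Section 5]{kl} for a study of this ambiguity.

\smallskip\noindent\emph{Traps.} On $\{1,2\}$, let the chain jump from
$1$ to $2$ at rate $n^{-2}$ and back at rate $n^{-1}$, and take $\{1\}$
as the only well. Then $\mf M_0$ holds and $\pi_n(2)\to0$, but $\mf N$
fails because $\ms I_n(\delta_2)=1/n$.

\subsection*{The $\Gamma$-expansion}

The last theorem requires information at a single time-scale $\beta_n$.
Let $K_n=(1-\beta_n\ms L_n)^{-1}$, and consider the condition

\begin{itemize}
\item[($\mf U$)] $\max_{x\in V_n}\min_\omega\|K_n(x,\cdot)-\pi^\omega_n\|\to0$,
and $\|\pi^j_nK_n-\pi^j_n\|\to0$ for all $j\in S$.
\end{itemize}
It says that in a time of order $\beta_n$ the chain reaches equilibrium
inside the wells but does not move among them.

\begin{theorem}
\label{mt4}
Assume $\mf U$ and $|S|\ge2$. Every subsequence has a further
subsequence along which there exist $1\le\mf q<|S|$, time-scales
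$\beta_n\prec\theta^{(1)}_n\prec\cdots\prec\theta^{(\mf q)}_n$, and
non-zero Markov generators $\bb L^{(p)}$ on sets $S_p$, with the
following properties.
\begin{itemize}
\item[(i)] $S_1=S$, $S_{p+1}$ is the set of closed classes of
$\bb L^{(p)}$, and $|S_{\mf q+1}|=1$.
\item[(ii)] The wells of level $1$ are the given ones. The well of level
$p+1$ indexed by a closed class $C$ is the union of the wells of level
$p$ indexed by $C$. Its measure is the average of their measures with
respect to the stationary state of $\bb L^{(p)}_C$.
\item[(iii)] For $1\le p\le\mf q$ and the wells of level $p$, condition
$\mf M_{\bb L^{(p)}}$ holds at the scale $\theta^{(p)}_n$, and
$\theta^{(p)}_n\ms I_n$ $\Gamma$-converges in total variation to the
rate functional of $\bb L^{(p)}$.
\end{itemize}
\end{theorem}

If $V_n=V$ is fixed, $\mf U$ holds for arbitrary jump rates: take $S=V$,
$\pi^x_n=\delta_x$ and $\beta_n$ small enough. In this case the theorem
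recovers, along subsequences, both the tree of \cite{lx16} and the
expansion \eqref{02}. We treat only finite state spaces and make no
claim about diffusions.

\subsection*{Organisation of the paper}

In Section \ref{sec2} we translate the problem into one about principal
eigenvalues. Theorem \ref{mt2} is proved in Section \ref{sec3}. Section
\ref{sec4}, the core of the article, contains the proofs of Theorems
\ref{mt3} and \ref{mt1} and of Corollary \ref{c1}. Theorem \ref{mt4} is
proved in Section \ref{sec5}, and Section \ref{sec6} presents an
application to non-reversible zero-range processes. The classical facts
recalled in Appendix \ref{secA} are used throughout.

\section{Principal eigenvalues and resolvents}
\label{sec2}

Denote by $\Lambda_n(F)$ and $\Lambda(f)$ the principal eigenvalues of
$\theta_n\ms L_n+F$ and $\bb L+f$.

\begin{proposition}
\label{p31}
The sequence $\theta_n\ms I_n$ $\Gamma$-converges in total variation to
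$\bb I$ if and only if
\begin{equation}
\label{10}
\lim_{n\to\infty}\big\{\Lambda_n(F_n)-\Lambda(\bar F_n)\big\}\;=\;0
\quad\text{for every bounded sequence $F_n$}\;.
\end{equation}
If the $\liminf$ of this difference is non-negative for every bounded
sequence, then {\rm ($\Gamma$3)} holds.
\end{proposition}

\begin{proof}
Assume $\Gamma$-convergence. To prove \eqref{10}, we may suppose that
$\bar F_n\to f$. By \eqref{a1} and ($\Gamma$3),
$\liminf_n\Lambda_n(F_n)\ge\omega(f)-\bb I(\omega)$ for all $\omega$, so
that $\liminf_n\Lambda_n(F_n)\ge\Lambda(f)$. A maximiser $\mu_n$ in
\eqref{a1} satisfies $\theta_n\ms I_n(\mu_n)\le2\|F_n\|_\infty$. By
($\Gamma$1), every subsequence has a further one along which
$\|\mu_n-\pi^\omega_n\|\to0$ for some $\omega$. Along it, ($\Gamma$2)
gives $\limsup_n\Lambda_n(F_n)\le\omega(f)-\bb I(\omega)\le\Lambda(f)$.

Assume now that the $\liminf$ is non-negative, and fix $\omega$ and
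$K>0$. By the minimax theorem and \eqref{a1},
\begin{equation*}
\min_\mu\big\{\theta_n\ms I_n(\mu)+K\|\mu-\pi^\omega_n\|\big\}
\,=\,\max_{\|F\|_\infty\le K}\big\{\omega(\bar F)-\Lambda_n(F)\big\}
\,\le\,\bb I(\omega)+o(1)\;.
\end{equation*}
The inequality persists for some sequence $K=K_n\to\infty$, and the
minimisers then fulfil ($\Gamma$3).

Finally, assume \eqref{10}. Condition ($\Gamma$2) follows from
$\theta_n\ms I_n(\mu_n)\ge\mu_n([f])-\Lambda_n([f])$ by optimising over
$f$ in the limit. To prove ($\Gamma$1), let
$\theta_n\ms I_n(\mu_n)\le K$. Choose $G_n$ with $\|G_n\|_\infty\le1$
such that $\varphi_n=G_n-[\bar G_n]$ satisfies
\begin{equation*}
\mu_n(\varphi_n)\;=\;\Big\|\,\mu_n-\sum_{j\in S}\mu_n(\ms E^j_n)\,\pi^j_n\,\Big\|\;.
\end{equation*}
Since $\bar\varphi_n=0$, for every $t>0$ we have
$t\,\mu_n(\varphi_n)\le K+\Lambda_n(t\varphi_n)=K+o(1)$. Hence
$\mu_n(\varphi_n)\to0$, which gives ($\Gamma$1).
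\end{proof}

Let $W_n(\lambda)$ be the matrix on $S$ with entries
$W_n(\lambda)(j,k)=\pi^j_n(\mc R_\lambda\chi_k)$. We say that the chain
\emph{mixes inside the wells} if
\begin{equation}
\label{11}
\mc R_\lambda G_n\;\approx\;\big[\,W_n(\lambda)\,\bar G_n\,\big]
\quad\text{for all $\lambda>0$ and all bounded $G_n$}\;.
\end{equation}

\begin{lemma}
\label{l32}
Assume \eqref{11}, and suppose that for some $\lambda_0>0$ the matrices
$W_n(\lambda_0)$ converge to an invertible matrix $W$. Then
$\bb L=\lambda_0-W^{-1}$ is a Markov generator and $\mf M_{\bb L}$
holds.
\end{lemma}

\begin{proof}
By the resolvent identity and \eqref{11},
\begin{equation*}
W_n(\lambda)\;=\;W_n(\lambda_0)+(\lambda_0-\lambda)\,
W_n(\lambda_0)\,W_n(\lambda)+o(1)\;.
\end{equation*}
Every limit point $W(\lambda)$ of $W_n(\lambda)$ thus satisfies
$(\lambda-\bb L)W(\lambda)=1$, so that
$W_n(\lambda)\to(\lambda-\bb L)^{-1}$. By \eqref{11} with $G_n=1$, the
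matrix $\lambda(\lambda-\bb L)^{-1}$ is stochastic. Hence
$\bb L=\lim_{\lambda\to\infty}\lambda\{\lambda(\lambda-\bb L)^{-1}-1\}$
is a Markov generator.
\end{proof}

\section{From metastability to $\Gamma$-convergence}
\label{sec3}

Condition $\mf M_{\bb L}$ gives information only outside negligible
sets, while bounds on eigenvalues require pointwise inequalities. The
first lemma bridges this gap. Its proof is modelled on the familiar
extraction of a subgraph of large minimal degree.

\begin{lemma}
\label{l41}
Assume $\mf M_{\bb L}$ and fix $\lambda>0$. Every negligible sequence
$B^0_n$ is contained in a negligible sequence $B_n$ such that
$\max_{x\notin B_n}\mc R_\lambda\chi_{B_n}(x)\to0$.
\end{lemma}

\begin{proof}
Let $\varpi(B)=\max_j\pi^j_n(B)$ and
\begin{equation*}
e_n\;=\;\max_{B\subset V_n}\,\max_{j\in S}\;\pi^j_n\Big(\big|\,
\lambda\mc R_\lambda\chi_B-[\lambda(\lambda-\bb L)^{-1}\bar\chi_B]\,\big|\Big)\;.
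\end{equation*}
By $\mf M_{\bb L}$, $e_n\to0$. Choose positive numbers $\delta_n\to0$
such that $\varpi(B^0_n)+e_n/\delta_n\le\delta_n$, and define an
increasing sequence of sets by
\begin{equation*}
B^{i+1}_n\;=\;B^0_n\,\cup\,\{\lambda\mc R_\lambda\chi_{B^i_n}>2\delta_n\}\;,
\quad i\ge0\;.
\end{equation*}
If $\varpi(B^i_n)\le\delta_n$, then
$\lambda(\lambda-\bb L)^{-1}\bar\chi_{B^i_n}\le\delta_n$, and Markov's
inequality gives
$\varpi(B^{i+1}_n)\le\varpi(B^0_n)+e_n/\delta_n\le\delta_n$. As $V_n$ is
finite, the sequence stabilises at a set $B_n$. This set satisfies
$\varpi(B_n)\le\delta_n$, and
$\lambda\mc R_\lambda\chi_{B_n}\le2\delta_n$ outside $B_n$.
\end{proof}

In part (b) of the next lemma we use a resolvent as test function in
\eqref{01}, as is done in \cite{choi, llm, ks26}.

\begin{lemma}
\label{l42}
Assume $\mf M_{\bb L}$. Let $F_n$ be bounded, with $\bar F_n\to f$.
\begin{itemize}
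\item[(a)] $\liminf_n\Lambda_n(F_n)\ge\Lambda(f)$.
\item[(b)] For every $c>\Lambda(f)$, there exist a constant $C_0$ and a
negligible sequence $B_n$ such that
$\mu(F_n)-\theta_n\ms I_n(\mu)\le c+C_0\,\mu(B_n)$ for all
$\mu\in\ms P(V_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $c\in\bb R$, choose $\lambda>0$ so large that
$Z_n:=\lambda+F_n-c\ge1$ for all $n$.

(a) Let $c<\Lambda(f)$, and let $h\ge0$, $h\neq0$, satisfy
$(\bb L+f)h=\Lambda(f)h$. Then
\begin{equation*}
(\lambda-\bb L)^{-1}\{(\lambda+f-c)h\}\;=\;h+(\Lambda(f)-c)\,(\lambda-\bb L)^{-1}h\;.
\end{equation*}
On the support of $h$, this is at least $h+2\delta$ for some $\delta>0$.
By $\mf M_{\bb L}$, the set $B^0_n$ of points at which $[h]>0$ and
$\mc R_\lambda(Z_n[h])<[h]+\delta$ is negligible. Let $B_n$ be given by
Lemma \ref{l41}, and set $w=[h](1-\chi_{B_n})$. For $n$ large, $w\neq0$
and
\begin{equation*}
\mc R_\lambda(Z_nw)\;\ge\;w\quad\text{on $V_n$}\;.
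\end{equation*}
Indeed, on the support of $w$ the left-hand side is at least
$[h]+\delta-o(1)$, and elsewhere it is non-negative.

Let $v$ be the positive left eigenvector of $\theta_n\ms L_n+F_n$,
regarded as a measure. For every function $g$,
$v(g)=v\big((\lambda+F_n-\Lambda_n(F_n))\,\mc R_\lambda g\big)$. If
$\Lambda_n(F_n)<c$, the choice $g=Z_nw$ gives $v(Z_nw)>v(Z_nw)$. Hence
$\Lambda_n(F_n)\ge c$ for $n$ large.

(b) Let $h=(c-\bb L-f)^{-1}1>0$, $G=Z_n[h]+\chi_{\Delta_n}>0$ and
$u=\mc R_\lambda G$. Since $\bar G\to(\lambda-\bb L)h-1$, we have
$u\approx[h-1/\lambda]$. Thus $B_n=\{u>[h]\}$, which contains
$\Delta_n$, is negligible. The function
$-\theta_n\ms L_nu/u=G/u-\lambda$ is at least $F_n-c$ outside $B_n$, and
at least $-\lambda=F_n-c-Z_n$ on $B_n$. It remains to insert $u$ in
\eqref{01}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Condition ($\Gamma$3) follows from Lemma \ref{l42}(a) and Proposition
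\ref{p31}. If $\|\mu_n-\pi^\omega_n\|\to0$, Lemma \ref{l42}(b) with
$F_n=[f]$ gives
$\liminf_n\theta_n\ms I_n(\mu_n)\ge\omega(f)-\Lambda(f)$ for all $f$,
which is ($\Gamma$2). Clearly ($\Gamma$1) implies $\mf N$. Conversely,
assume $\mf N$ and apply Lemma \ref{l42}(b) to a maximiser $\mu_n$ in
\eqref{a1}. As $\theta_n\ms I_n(\mu_n)$ is bounded, $\mu_n(B_n)\to0$.
This proves \eqref{10}, and hence ($\Gamma$1).
\end{proof}

\begin{lemma}
\label{l43}
If $\|\mc R_1\chi_{B_n}\|_\infty\to0$ for every negligible sequence
$B_n$, then $\mf N$ holds.
\end{lemma}

\begin{proof}
The test function $u=\mc R_1(\chi_{B_n}+\epsilon)$ in \eqref{01} gives
\begin{equation*}
\mu(B_n)\;\le\;\big(\epsilon+\|\mc R_1\chi_{B_n}\|_\infty\big)\,
\big(1+\theta_n\ms I_n(\mu)\big)\;.
\end{equation*}
Let $\epsilon\to0$.
\end{proof}

\section{From $\Gamma$-convergence to metastability}
\label{sec4}

Until the end of the proof of Theorem \ref{mt3}, we assume \eqref{10}
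and fix a communicating class $C$ of $\bb L$ with $|C|\ge2$.

\subsection*{Tilting}

We first tilt the dynamics so that it remains in the wells of $C$. If
$\bb L$ is irreducible this step is void, and below
$\ms A_n=\theta_n\ms L_n$, $\bb A=\bb L$.

Let $-\kappa\le0$ be the principal eigenvalue of $\bb L_C$. It vanishes
if and only if $C$ is closed. Let $f^0$ be equal to $\kappa$ on $C$ and
to $-1$ on $S\setminus C$, and set $F^0=[f^0]-\Lambda_n([f^0])$. By
\eqref{10}, $\Lambda_n([f^0])\to\Lambda(f^0)=0$. Let $u^0$ and $h^0$ be
the positive eigenvectors of $\theta_n\ms L_n+F^0$ and $\bb L_C+\kappa$.
The operators
\begin{equation*}
\ms A_ng\;=\;\frac1{u^0}\,(\theta_n\ms L_n+F^0)(u^0g)\;,\qquad
\bb Ag\;=\;\frac1{h^0}\,(\bb L_C+\kappa)(h^0g)
\end{equation*}
are irreducible Markov generators on $V_n$ and $C$. Denote by $\nu_n$
and $m$ their stationary states, and by $\Phi_n(F)$ and $\Phi(f)$ the
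principal eigenvalues of $\ms A_n+F$ and $\bb A+f$. From now on, we keep
only the wells indexed by $C$.

By conjugation, $\Phi_n(F)=\Lambda_n(F^0+F)$. Moreover
$\Lambda(f^0+f)\ge\Phi(f)$, with equality if $\|f\|_\infty\le1/2$,
because the other classes have eigenvalue at most $-1$ at $f^0$. Hence,
for bounded $F_n$,
\begin{equation}
\label{20}
\liminf_{n\to\infty}\big\{\Phi_n(F_n)-\Phi(\bar F_n)\big\}\ge0\;,
\quad\text{with limit $0$ if $\|F_n\|_\infty\le1/2$}\;.
\end{equation}

Let $\mu_F=\nabla\Phi_n(F)$, which is the normalised product of the left
and right eigenvectors of $\ms A_n+F$. We claim that
\begin{equation}
\label{21}
\|\mu_{F_n}-\pi^{\nabla\Phi(f)}_n\|\to0\quad\text{if
$\|F_n\|_\infty\le1/4$ and $\bar F_n\to f$}\;.
\end{equation}
Indeed, for $\|G_n\|_\infty\le1$ and $0<\tau\le1/4$, convexity and
\eqref{20} give
\begin{equation*}
\tau\,\mu_{F_n}(G_n)\,\le\,\Phi_n(F_n+\tau G_n)-\Phi_n(F_n)
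\,=\,\tau\,\nabla\Phi(f)\cdot\bar G_n+O(\tau^2)+o(1)\;.
\end{equation*}
Divide by $\tau$ and let $n\to\infty$, then $\tau\to0$. In particular
$\|\nu_n-\pi^m_n\|\to0$. For bounded sequences, the relation $\approx$
therefore means that the difference vanishes in $L^1(\nu_n)$.

\subsection*{The eigenfunctions}

Fix $j\neq k$ in $C$. Let $e\colon C\to[0,1]$ satisfy $e(j)=0$, $e(k)=1$
and $\bb Ae=0$ elsewhere. Put $a=\bb Ae(j)$ and $b=-\bb Ae(k)$. Since
$m(\bb Ae)=0$, we have $m_ja=m_kb$, and both numbers are positive
because $e$ is not constant. For $r>0$, the positive function $1+(r-1)e$
is annihilated by $\bb A+f_r$, where
\begin{equation*}
f_r\;=\;s\,\mb 1_j+t\,\mb 1_k\;,\qquad s=a\,(1-r)\;,\quad t=b\,(1-1/r)\;.
\end{equation*}
Thus $\Phi(f_r)=0$ for all $r>0$. As $\Phi$ is strictly increasing in
each variable, it follows that for $s'<a$,
\begin{equation}
\label{22}
\Phi(s'\mb 1_j+t'\mb 1_k)=0\quad\text{if and only if}\quad(a-s')(b-t')=ab\;.
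\end{equation}
Let $\omega=\nabla\Phi(f_r)$ and $\rho_i=\omega_i/m_i$. Differentiating
$\Phi(f_r)=0$ in $r$ gives $a\,\omega_j=b\,\omega_k/r^2$, that is,
\begin{equation}
\label{23}
\rho_k\;=\;r^2\rho_j\;.
\end{equation}
Fix $r\in(1,2)$ so close to $1$ that $-1/10\le s<0<t\le1/10$. By
\eqref{22}, for $x,y\in[0,1]$,
\begin{equation}
\label{24}
\Phi(sx\,\mb 1_j+ty\,\mb 1_k)=0\quad\text{if and only if}\quad
y\,=\,T(x)\,:=\,\frac{rx}{1-x+rx}\;\cdot
\end{equation}

Call a sequence $\varphi_n$ \emph{admissible} if it vanishes outside
$\ms E^j_n$, $\|\varphi_n\|_\infty\le1/2$ and $\pi^j_n(\varphi_n)=0$.
For such a sequence, let
\begin{equation*}
F\;=\;s\,(\chi_j+\varphi)+t\,\chi_k-\epsilon_n\;,
\end{equation*}
where the constant $\epsilon_n$ is chosen so that $\Phi_n(F)=0$. By
\eqref{20}, $\epsilon_n\to0$. Hence $\bar F\to f_r$, and
$\|F\|_\infty\le1/4$ for $n$ large.

\begin{proposition}
\label{p51}
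The positive solution $u$ of $(\ms A_n+F)u=0$ can be normalised so that
$u\to1$ in $\pi^j_n$-probability and $u\to r$ in $\pi^k_n$-probability.
\end{proposition}

\begin{proof}
Consider the probability measures $\sigma_j=(1+\varphi)\,\pi^j_n$ and
$\sigma_k=\pi^k_n$, and let
\begin{equation*}
Y_i(c)\;=\;\sigma_i\Big(\frac u{u+c}\Big)\;,\quad i\in\{j,k\}\;,\;\;c>0\;.
\end{equation*}
Normalise $u$ so that $Y_j(1)=1/2$. Write the left eigenvector of
$\ms A_n+F$ as $v\,\nu_n$, normalised by $\nu_n(uv)=1$.

\smallskip\noindent{\bf Step 1: the right eigenvector.} Since
$\ms A_n(u+c)=-Fu$, the positive function $u+c$ is annihilated by
$\ms A_n+Fu/(u+c)$. Hence $\Phi_n(Fu/(u+c))=0$. The averages of this
potential over the wells are
$sY_j(c)\mb 1_j+tY_k(c)\mb 1_k+o(1)$. By \eqref{20}, \eqref{24} and the
compactness of $[0,1]^2$,
\begin{equation}
\label{25}
Y_k(c)\;=\;T(Y_j(c))+o(1)\;.
\end{equation}
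In particular, $Y_k(1)\to T(1/2)=r/(1+r)$.

\smallskip\noindent{\bf Step 2: the left eigenvector.} Since
$\nu_n\ms A_n=0$, the positive measure $(v+\rho_j)\,\nu_n$ is a left
null vector of $\ms A_n+Fv/(v+\rho_j)$. As in Step 1,
\begin{equation}
\label{26}
\sigma_k\Big(\frac v{v+\rho_j}\Big)\;=\;
T\Big(\sigma_j\Big(\frac v{v+\rho_j}\Big)\Big)+o(1)\;.
\end{equation}
Now $uv\,\nu_n=\mu_F$. By \eqref{21}, applied to $F$ and to $0$,
$uv\to\rho_i$ in $\pi^i_n$-probability. Write
$v/(v+\rho_j)=uv/(uv+\rho_ju)$. Whatever the size of $u$, this function
differs from $\rho_i/(\rho_i+\rho_ju)$ by a term which vanishes in
$\pi^i_n$-probability. By \eqref{23}, the last ratio equals $1/(1+u)$ for
$i=j$ and $r^2/(r^2+u)$ for $i=k$. Thus \eqref{26} becomes
\begin{equation*}
1-Y_k(r^2)\;=\;T\big(1-Y_j(1)\big)+o(1)\;=\;\frac r{1+r}+o(1)\;.
\end{equation*}
Hence $Y_k(r^2)\to1/(1+r)$. By \eqref{25} with $c=r^2$,
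\begin{equation*}
Y_j(r^2)\;\to\;T^{-1}\Big(\frac1{1+r}\Big)\;=\;\frac1{1+r^2}\;\cdot
\end{equation*}

\smallskip\noindent{\bf Step 3: equality in Jensen's inequality.} Let
$w=u/(u+1)$. Then $u/(u+r^2)=\Psi(w)$, where
$\Psi(x)=x/\{x+r^2(1-x)\}$. As $r>1$, $\Psi''$ is bounded below on
$[0,1]$ by a positive constant. We have shown that
\begin{gather*}
\sigma_j(w)=\frac12\;,\qquad
\sigma_j(\Psi(w))\to\frac1{1+r^2}=\Psi\Big(\frac12\Big)\;,\\
\sigma_k(w)\to\frac r{1+r}\;,\qquad
\sigma_k(\Psi(w))\to\frac1{1+r}=\Psi\Big(\frac r{1+r}\Big)\;.
\end{gather*}
The variances of $w$ with respect to $\sigma_j$ and $\sigma_k$ therefore
vanish as $n\to\infty$. Since $\pi^j_n\le2\sigma_j$, the proposition
follows.
\end{proof}

The function $u$ may be very large on negligible sets, so we truncate
it.

\begin{lemma}
\label{l52}
The function $U^k_\varphi=\min\{u,2\}$ tends to $1$ in $L^1(\pi^j_n)$,
and
\begin{equation}
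\label{27}
\ms A_nU^k_\varphi\;=\;-\,s\,(\chi_j+\varphi)-t\,r\,\chi_k+o(1)
\quad\text{in $L^1(\nu_n)$}\;.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{p51}. Where $u\le2$,
we have $\ms A_nU^k_\varphi\le\ms A_nu=-Fu$, and elsewhere
$\ms A_nU^k_\varphi\le0$. Thus
$\ms A_nU^k_\varphi\le-Fu\,\chi_{\{u\le2\}}$. By Proposition \ref{p51},
this upper bound equals the right-hand side of \eqref{27}. Its
$\nu_n$-integral tends to
\begin{equation*}
-\,s\,m_j-t\,r\,m_k\;=\;(r-1)\,(m_ja-m_kb)\;=\;0\;,
\end{equation*}
while $\nu_n(\ms A_nU^k_\varphi)=0$. The non-negative difference between
the two sides therefore vanishes in $L^1(\nu_n)$.
\end{proof}

\subsection*{The tilted chain is metastable}

Let $\mc Q_\lambda=(\lambda-\ms A_n)^{-1}$. The operator
$\lambda\mc Q_\lambda$ is a contraction of $L^1(\nu_n)$. In this
subsection, $W_n(\lambda)$ is defined with $\mc Q_\lambda$ in place of
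$\mc R_\lambda$.

\begin{lemma}
\label{l53}
The chain generated by $\ms A_n$ mixes inside the wells of $C$.
\end{lemma}

\begin{proof}
Consider the non-negative symmetric form
\begin{align*}
D(g,g')\;&=\;\sum_{x\neq y}\nu_n(x)\,\ms A_n(x,y)\,
\{g(y)-g(x)\}\,\{g'(y)-g'(x)\}\\
&=\;-\,\nu_n(g\,\ms A_ng')-\nu_n(g'\ms A_ng)\;.
\end{align*}
If $g$ is bounded and $\ms A_ng$ is bounded in $L^1(\nu_n)$, then
$D(g,g)$ is bounded. For such $g$, the Cauchy--Schwarz inequality shows
that
\begin{equation}
\label{28}
D(\psi,\psi)\to0\quad\text{implies}\quad
\nu_n(g\,\ms A_n\psi)+\nu_n(\psi\,\ms A_ng)\to0\;.
\end{equation}

Fix $j\neq k$ in $C$ and an admissible sequence $\varphi$, and let
$\psi=(U^k_0-U^k_\varphi)/s$. By Lemma \ref{l52}, $\psi$ is bounded,
$\pi^j_n(|\psi|)\to0$ and $\ms A_n\psi=\varphi+o(1)$ in $L^1(\nu_n)$. As
$\varphi$ is supported in $\ms E^j_n$, $\psi\,\ms A_n\psi\to0$ in
$L^1(\nu_n)$. Hence $D(\psi,\psi)\to0$.

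We claim that $\psi\to0$ in $L^1(\nu_n)$. The function
$\ms A_n\psi^2-2\psi\,\ms A_n\psi$ is non-negative and has integral
$D(\psi,\psi)$, so that $\ms A_n\psi^2\to0$ in $L^1(\nu_n)$. In
particular, $D(\psi^2,\psi^2)\to0$. For $i\in C\setminus\{j\}$, let
$U^i_0$ be the function of Lemma \ref{l52} for the pair $(j,i)$. Apply
\eqref{28} to $\psi^2$ and $g=U^i_0$ to get
$\nu_n(\psi^2\ms A_nU^i_0)\to0$. Since $\pi^j_n(\psi^2)\to0$,
\eqref{27} yields $\pi^i_n(\psi^2)\to0$. This proves the claim.

The claim has two consequences. First, in $L^1(\nu_n)$,
\begin{equation*}
\mc Q_\lambda\varphi\;=\;\mc Q_\lambda\ms A_n\psi+o(1)\;=\;
\lambda\mc Q_\lambda\psi-\psi+o(1)\;\to\;0\;.
\end{equation*}
For bounded $G$, the difference $G-[\bar G]$ is a sum of fixed multiples
of admissible sequences, one for each well, and of a term which vanishes
in $L^1(\nu_n)$. Hence $\mc Q_\lambda G\approx\mc Q_\lambda[\bar G]$.

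Second, let $g=\mc Q_\lambda G$. Both $g$ and $\ms A_ng$ are bounded, so
\eqref{28} gives $\nu_n(g\,\varphi)\to0$. Thus $\pi^j_n(g\,\varphi)\to0$
for every admissible $\varphi$. Take $4\varphi$ to be the sign of
$g-\bar g(j)$ on $\ms E^j_n$, minus its $\pi^j_n$-mean. This gives
$\pi^j_n(|g-\bar g(j)|)\to0$. As $j$ is arbitrary, $g\approx[\bar g]$.
The two consequences together give \eqref{11}.
\end{proof}

\begin{lemma}
\label{l54}
Every subsequence has a further subsequence along which $\ms A_n$
satisfies $\mf M_{\bb A'}$, for an irreducible Markov generator $\bb A'$
on $C$ such that the principal eigenvalue of $\bb A'+f$ is $\Phi(f)$ for
all $f$.
\end{lemma}

\begin{proof}
Fix $j\in C$ and $\epsilon>0$, and let
$g=\mc Q_\lambda(\chi_j+\epsilon)\ge\epsilon/\lambda$. The potential
$H=-\ms A_ng/g=(\chi_j+\epsilon)/g-\lambda$ is bounded, and
$\Phi_n(H)=0$. By \eqref{20} and Jensen's inequality,
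\begin{equation*}
o(1)\;\ge\;\Phi(\bar H)\;\ge\;\bar H(j)+\bb A(j,j)\;\ge\;
\frac{1+\epsilon}{W_n(\lambda)(j,j)+\epsilon/\lambda}-\lambda+\bb A(j,j)\;.
\end{equation*}
Letting $n\to\infty$ and then $\epsilon\to0$ yields
$\liminf_n\lambda W_n(\lambda)(j,j)\ge\lambda/\{\lambda-\bb A(j,j)\}$.
For $\lambda$ large, all limit points of the substochastic matrices
$\lambda W_n(\lambda)$ are thus strictly diagonally dominant, and hence
invertible. By Lemmata \ref{l53} and \ref{l32}, $\mf M_{\bb A'}$ holds
along a subsequence for some Markov generator $\bb A'$.

Denote by $\Phi'(f)$ the principal eigenvalue of $\bb A'+f$, and let
$\|f\|_\infty\le1/4$. Apply Lemma \ref{l42} to $\ms A_n$ and $F_n=[f]$,
taking $\mu=\mu_{[f]}$ in part (b). By \eqref{21},
$\mu_{[f]}(B_n)\to0$. Hence $\Phi_n([f])\to\Phi'(f)$, and $\Phi'=\Phi$
near the origin by \eqref{20}.

Choose a class $C'$ of $\bb A'$ which is closed. Its principal
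eigenvalue is a smooth function of the variables in $C'$ which lies
below $\Phi'$ and agrees with it at the origin. The two gradients
coincide there, and $\nabla\Phi'(0)=m$ is positive on $C$. Hence $C'=C$,
and $\bb A'$ is irreducible. Both $\Phi$ and $\Phi'$ are then real
analytic, so they agree everywhere.
\end{proof}

\subsection*{Removing the tilt}

\begin{proof}[Proof of Theorem \ref{mt3}]
We work along a subsequence given by Lemma \ref{l54}. Let $q$ be the
multiple of $1/u^0$ for which $p=q/(1+q)$ satisfies
$\max_{j\in C}\bar p(j)=1/2$. By definition of $\ms A_n$,
$\ms A_nq=F^0q$. By concavity, for $n$ large,
\begin{equation}
\label{29}
\ms A_np\;\le\;\frac{\ms A_nq}{(1+q)^2}\;=\;F^0\,p\,(1-p)\;\le\;(\kappa+1)\,p\;.
\end{equation}
As $\nu_n(\ms A_np)=0$, it follows that
$\nu_n(|\ms A_np|)\le2(\kappa+1)$. Therefore
\begin{equation*}
\nu_n(|p-\lambda\mc Q_\lambda p|)\;=\;\nu_n(|\mc Q_\lambda\ms A_np|)
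\;\le\;2(\kappa+1)/\lambda\;.
\end{equation*}
Since $\lambda$ is arbitrary, Lemma \ref{l53} gives $p\approx[\bar p]$.
Pass to a subsequence along which $\bar p\to\mb p$. By \eqref{29},
$p\ge\mc Q_{\kappa+2}\,p$, so that
$\mb p\ge(\kappa+2-\bb A')^{-1}\mb p$. As $\bb A'$ is irreducible and
$\max\mb p=1/2$, $\mb p$ is positive. Hence $q$ converges in
$\pi^j_n$-probability to $\mb q(j)=\mb p(j)/\{1-\mb p(j)\}\in(0,1]$.

Let $\ms F_n=\{x\in\cup_{j\in C}\ms E^j_n:q(x)\le2\}$, and let $G$ be
bounded and vanish outside $\ms F_n$. Fix $\lambda\ge2$ and set
$g=q\,\mc R_\lambda G$. Then $(\lambda+F^0-\ms A_n)\,g=q\,G$. Since
$\lambda+F^0\ge1/2$ for $n$ large, $g$ is bounded by the maximum
principle. Write
\begin{equation*}
g\;=\;\mc Q_{\lambda+\kappa}\big(\,q\,G+(\kappa-F^0)\,g\,\big)\;,
\end{equation*}
and note that $F^0\to\kappa$ uniformly on the wells of $C$. By
$\mf M_{\bb A'}$,
$g\approx[(\lambda+\kappa-\bb A')^{-1}(\mb q\,\bar G)]$. As
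$\mc R_\lambda G=g/q$ is bounded, \eqref{05} follows for $\lambda\ge2$,
with
\begin{equation*}
\bb L'f\;=\;\frac1{\mb q}\,(\bb A'-\kappa)(\mb q\,f)\;.
\end{equation*}
This matrix is irreducible and has non-negative off-diagonal entries.
The principal eigenvalue of $\bb L'+f$ is $\Phi(f)-\kappa$, which is
that of $\bb L_C+f$. By \eqref{05},
$\lambda(\lambda-\bb L')^{-1}1\le1$ for all $\lambda\ge2$. Letting
$\lambda\to\infty$ shows that $\bb L'$ is sub-Markov.

For $j\in C$ and any bounded sequence $H_n$, the functions
\begin{equation*}
\lambda\;\mapsto\;\pi^j_n\Big(H_n\,\big\{\mc R_\lambda G_n-
[(\lambda-\bb L')^{-1}\bar G_n]\big\}\Big)
\end{equation*}
are analytic and locally uniformly bounded on $\{{\rm Re}\,\lambda>0\}$.
They tend to $0$ on $[2,\infty)$, hence everywhere by Vitali's theorem.
This proves \eqref{05} for all $\lambda>0$.

If $C$ is closed, the irreducible sub-Markov generator $\bb L'$ has
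principal eigenvalue $0$, so it is Markov. Then \eqref{05} gives
$\lambda\mc R_\lambda\chi_{\ms F_n}\approx1$ on the wells of $C$, and
the values of $G_n$ outside $\ms F_n$ play no role.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Assume (a). Condition $\mf N$ follows from ($\Gamma$1). The rest of (b)
is Theorem \ref{mt3} with $C=S$, because by \eqref{a1} the principal
eigenvalues and the rate functional determine each other. Conversely,
assume (b). By Theorem \ref{mt2} and Proposition \ref{p31}, every
subsequence has a further one along which \eqref{10} holds. Hence
\eqref{10} holds, and so does (a).

Suppose that $\bb L$ is reversible with respect to $m$. For this last
point, compare with \cite[Corollary 5.3]{kl}. From \eqref{01},
$\bb I(\delta_j)=-\bb L(j,j)$ and
\begin{equation*}
\bb I\Big(\frac{\delta_j+\delta_k}2\Big)\;=\;
-\,\frac{\bb L(j,j)+\bb L(k,k)}2-\sqrt{\bb L(j,k)\,\bb L(k,j)}\;,
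\quad j\neq k\;.
\end{equation*}
Thus $\bb L$ and $\bb L'$ have the same diagonal and the same products
$\bb L(j,k)\,\bb L(k,j)$. Using reversibility,
\begin{equation*}
\sum_{j\neq k}m_j\,\bb L'(j,k)\;=\;\sum_{j\neq k}m_j\,\bb L(j,k)\;=\;
\sum_{j\neq k}\sqrt{m_j\,\bb L'(j,k)\;m_k\,\bb L'(k,j)}\;.
\end{equation*}
Equality in the arithmetic-geometric mean inequality forces
$m_j\bb L'(j,k)=m_k\bb L'(k,j)$, and the common value is then
$m_j\bb L(j,k)$. Hence $\bb L'=\bb L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By $\mf M_{\bb L'}$, there is a negligible sequence
$B^0_n\supset\Delta_n$ outside which
$\mc R_1\chi_k-[(1-\bb L')^{-1}\mb 1_k]$ vanishes uniformly, for every
$k$. Let $B_n$ be given by Lemma \ref{l41} with $\lambda=1$, and set
$\ms F^j_n=\ms E^j_n\setminus B_n$. If $G_n$ is bounded and
$G_n-[g]\to0$ uniformly outside $B_n$, then
$\mc R_1G_n-[(1-\bb L')^{-1}g]\to0$ uniformly outside $B_n$. By
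induction, the same holds for all powers of $\mc R_1$. Since
$\mc R_\lambda=\sum_{i\ge0}(1-\lambda)^i\,\mc R_1^{i+1}$ for
$0<\lambda<2$, \eqref{04} holds in this range. Vitali's theorem, applied
along any sequence of points $x_n\in\ms F^j_n$, extends it to all
$\lambda>0$.
\end{proof}

\section{The hierarchy of time-scales}
\label{sec5}

Theorem \ref{mt4} follows by iterating the next lemma. The iteration
stops after fewer than $|S|$ steps, because a non-zero generator has
fewer closed classes than states.

\begin{lemma}
\label{l61}
Assume $\mf U$ and $|S|\ge2$. Every subsequence has a further
subsequence along which there exist time-scales
$\beta_n\prec\theta_n\prec\beta'_n$ and a Markov generator $\bb L\neq0$
such that $\mf M_{\bb L}$ and $\mf N$ hold at the scale $\theta_n$, and
$\mf U$ holds at the scale $\beta'_n$ for the wells associated to the
closed classes of $\bb L$.
\end{lemma}

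\begin{proof}
{\bf Step 1: the time-scale.} For $\theta\ge\beta_n$, let
\begin{equation*}
d_n(\theta)\;=\;\min_{j\in S}\,\pi^j_n\big((1-\theta\ms L_n)^{-1}\chi_j\big)\;.
\end{equation*}
This function is continuous, and $d_n(\beta_n)\to1$ by $\mf U$. As
$\theta\to\infty$, it tends to $\min_j\pi_n(\ms E^j_n)\le1/2$. For $n$
large, choose $\theta_n\ge\beta_n$ with $d_n(\theta_n)=2/3$, and let
$\mc R_\lambda$ be the resolvent at this scale. We have
\begin{equation*}
1-\mc R_1\;=\;\frac{\theta_n}{\beta_n}\,(1-K_n)\,
\Big\{\Big(1-\frac{\beta_n}{\theta_n}\Big)\mc R_1+\frac{\beta_n}{\theta_n}\Big\}\;,
\end{equation*}
and the matrix in braces is stochastic. Hence
$1/3\le(\theta_n/\beta_n)\max_j\|\pi^j_n-\pi^j_nK_n\|$, so that
$\beta_n\prec\theta_n$.

\smallskip\noindent{\bf Step 2: metastability.} The matrices $K_n$ and
$\mc R_\lambda$ commute, and
\begin{equation}
\label{40}
\mc R_\lambda\,(1-K_n)\;=\;\frac{\beta_n}{\theta_n}\,(1-\lambda\mc R_\lambda)\,K_n\;,
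\end{equation}
which vanishes in the uniform norm. Let $G$ be bounded. By $\mf U$,
there are probability vectors $a_n(x,\cdot)$ such that
$K_nG(x)=\sum_ja_n(x,j)\,\bar G(j)+o(1)$ uniformly in $x$, and
$\pi^j_n(a_n(\cdot,j))\to1$. Therefore
$\|K_n(G-[\bar G])\|_\infty\to0$ and $K_nG\approx[\bar G]$. By
\eqref{40}, the first property gives
\begin{equation}
\label{41}
\|\mc R_\lambda G-\mc R_\lambda[\bar G]\|_\infty\;\to\;0\;.
\end{equation}
The second one, applied to $g=\mc R_\lambda G$, gives
$g\approx K_ng\approx[\bar g]$. This proves \eqref{11}.

Pass to a subsequence along which $W_n(1)$ converges. The limit is
substochastic and its smallest diagonal entry is $2/3$, so it is
invertible and differs from the identity. By Lemma \ref{l32},
$\mf M_{\bb L}$ holds with $\bb L\neq0$. Condition $\mf N$ follows from
\eqref{41} and Lemma \ref{l43}.

\smallskip\noindent{\bf Step 3: the next level.} Fix $\lambda\in(0,1)$.
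By \eqref{41}, the measure $\mu=\lambda\mc R_\lambda(x,\cdot)$ is within
$o(1)$ of some $\pi^\omega_n$, uniformly in $x$. Identity \eqref{40}
with $\theta_n$ in place of $\beta_n$ gives
$\|\mu-\mu\mc R_1\|\le2\lambda$. Hence, by $\mf M_{\bb L}$,
\begin{equation*}
\|\omega-\omega\,(1-\bb L)^{-1}\|\;\le\;2\lambda+o(1)\;.
\end{equation*}
By compactness, the distance from $\omega$ to the set of stationary
states of $\bb L$ vanishes, uniformly in $x$, as $n\to\infty$ and then
$\lambda\to0$. Moreover, if $M$ is stationary for $\bb L$, then
$\|\pi^M_n\lambda\mc R_\lambda-\pi^M_n\|\to0$ by $\mf M_{\bb L}$. Since
$\lambda\mc R_\lambda=(1-(\theta_n/\lambda)\ms L_n)^{-1}$, condition
$\mf U$ holds for the new wells with $\beta'_n=\theta_n/\lambda_n$,
provided $\lambda_n\to0$ slowly enough.
\end{proof}

The $\Gamma$-convergence in part (iii) of Theorem \ref{mt4} is then a
consequence of Theorem \ref{mt2}.

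\section{Zero-range processes}
\label{sec6}

Consider an irreducible random walk on a finite set $Z$, with rates
$\mf r(x,y)$ and stationary state $\mf m$. Let $M_\star=\max\mf m$,
$\mf m_\star=\mf m/M_\star$ and $S=\{x:\mf m_\star(x)=1\}$, and assume
that $|S|\ge2$. Fix $\alpha>2$ and let $\mf a(k)=\max\{k,1\}^\alpha$.
The state space $V_n$ is the set of configurations $\eta$ of $n$
particles on $Z$. If $\eta_x\ge1$, a particle jumps from $x$ to $y$ at
rate $\mf r(x,y)\,\mf a(\eta_x)/\mf a(\eta_x-1)$. The stationary state
is $\pi_n=w/w(V_n)$, where
$w(\eta)=\prod_x\mf m_\star(x)^{\eta_x}/\mf a(\eta_x)$.

Order $S$, and let $\ms E^x_n$, $x\in S$, be the set of configurations
for which $x$ is the first site of $S$ at which $\max_{y\in S}\eta_y$ is
attained. These sets form a partition of $V_n$. Let
$\pi^x_n=\pi_n(\,\cdot\,|\,\ms E^x_n)$, $\theta_n=n^{1+\alpha}$ and
\begin{equation*}
\bb L(x,y)\;=\;\frac{{\rm cap}(x,y)}
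{M_\star\,\sum_{k\ge0}\mf a(k)^{-1}\,\int_0^1u^\alpha(1-u)^\alpha\,du}\;,
\quad x\neq y\in S\;,
\end{equation*}
where ${\rm cap}$ is the capacity of the random walk.

\begin{corollary}
\label{c2}
The sequence $n^{1+\alpha}\ms I_n$ $\Gamma$-converges in total variation
to the rate functional of $\bb L$.
\end{corollary}

For uniform $\mf m$ and the weak topology, this is due to Choi
\cite{choi}. We use the following result of Seo \cite[Section 3]{seo}.
There are sets $\ms F^x_n\subset\{\eta_x\ge n-\ell_n\}$, $x\in S$, with
$\ell_n\prec n$ and $\pi_n(\ms F^x_n)\to1/|S|$, such that for every
sequence $\eta^n\in\ms F^x_n$, $t>0$ and $y\in S$,
\begin{equation}
\label{50}
\lim_{n\to\infty}\mb P_{\eta^n}\big[\,X^{(n)}_{t\theta_n}\in\ms F^y_n\,\big]
\;=\;e^{t\bb L}(x,y)\;.
\end{equation}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $D_n(F)=-\pi_n(F\ms L_nF)$. Let $\xi^x$ be the configuration with
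all particles at $x$, and set $\tilde F=\sum_{x\in S}F(\xi^x)\chi_x$. We
first prove by the method of canonical paths that
\begin{equation}
\label{51}
\pi_n\big((F-\tilde F)^2\big)\;\le\;C_0\,n^2\,D_n(F)\;.
\end{equation}
Here and below, $C_0$ is a constant independent of $n$ which may change
from line to line. A change of variables gives
\begin{equation*}
D_n(F)\,=\,\frac1{2\,w(V_n)}\sum_{\zeta\in V_{n-1}}w(\zeta)
\sum_{y,z\in Z}\mf m_\star(y)\,\mf r(y,z)\,
\{F(\zeta+\delta_z)-F(\zeta+\delta_y)\}^2\;.
\end{equation*}
By irreducibility, the weights $\mf m_\star(y)\,\mf r(y,z)$ may be
replaced by $1$ at the cost of a multiplicative constant.

Fix $x\in S$ and enumerate the other sites as $y_1,y_2,\dots$. Join
$\eta\in\ms E^x_n$ to $\xi^x$ by moving the particles of $y_1$ to $x$
one at a time, then those of $y_2$, and so on. The path has at most $n$
steps, each of the form $\zeta+\delta_{y_i}\to\zeta+\delta_x$. Given
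$\zeta$ and $i$, the initial configuration is determined by the numbers
$k_l=\eta_{y_l}-\zeta_{y_l}$, $l\le i$. Since $k_l\le\eta_x$ when
$y_l\in S$,
\begin{equation*}
\frac{\mf a(\zeta_x)}{\mf a(\eta_x)}\;\le\;C_0
\prod_{l\le i,\;y_l\notin S}(1+k_l)^\alpha\;.
\end{equation*}
The factors in this product are absorbed by the geometric weights
$\mf m_\star(y_l)^{k_l}$. As $\zeta_{y_l}=0$ for $l<i$, it follows that
$w(\eta)\le C_0\,w(\zeta)\prod_{l<i}\mf a(k_l)^{-1}$. Summing over
$k_1,\dots,k_i\le n$, the total weight of the configurations whose path
uses this step is at most $C_0\,n\,w(\zeta)$. The Cauchy--Schwarz
inequality along the path now gives \eqref{51}.

We verify $\mf N$. Let $\theta_n\ms I_n(\mu)\le K$ and
$F=(d\mu/d\pi_n)^{1/2}$. By \eqref{a2} and \eqref{51},
$\pi_n((F-\tilde F)^2)\le C_0Kn^{1-\alpha}$. Since
$\pi_n(\ms E^x_n)\to1/|S|$, the function $\tilde F$ is bounded. Hence
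$\mu(B)\le o(1)+C_0\,\pi_n(B)$ for all sets $B$.

We turn to $\mf M_{\bb L}$. For $G=[g]$, \eqref{03} follows from
\eqref{50} by a Laplace transform. If $\varphi$ is bounded and
$\bar\varphi=0$, then $F=\mc R_\lambda\varphi$ satisfies
\begin{equation*}
\lambda\,\pi_n(F^2)+\theta_nD_n(F)\;=\;\pi_n\big((F-\tilde F)\,\varphi\big)
\;\le\;\theta_nD_n(F)+C_0\,\frac{n^2}{\theta_n}\,\|\varphi\|^2_\infty\;,
\end{equation*}
by \eqref{51}. Thus $\mc R_\lambda\varphi\approx0$, and Theorem
\ref{mt2} applies.
\end{proof}

\appendix

\section{The rate function and the principal eigenvalue}
\label{secA}

We recall some facts from Perron--Frobenius theory; see \cite{sen}. Let
$L$ be a finite matrix with non-negative off-diagonal entries. For a
function $F$, the principal eigenvalue $\Lambda(F)$ of $L+F$ is its
largest real eigenvalue. It has a non-negative eigenvector, and it is
the maximum of the principal eigenvalues of the restrictions of $L+F$ to
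the communicating classes. It satisfies $\Lambda(F)\ge F(x)+L(x,x)$ for
all $x$, and it is convex and $1$-Lipschitz for the uniform norm. For
$c>\Lambda(F)$, the matrix $(c-L-F)^{-1}$ has non-negative entries and a
positive diagonal.

If $L$ is irreducible, $\Lambda(F)$ is a simple eigenvalue with positive
left and right eigenvectors, and no other eigenvalue has a positive left
or right eigenvector. In this case $\Lambda$ is real analytic and
strictly increasing in each variable. Its gradient is the normalised
product of the two eigenvectors.

Let now $L$ be a Markov generator, not necessarily irreducible, and let
$I$ be its rate functional. The formula of Donsker and Varadhan
\cite{dv75b} and its dual read
\begin{equation}
\label{a1}
\Lambda(F)\;=\;\max_\mu\,\{\mu(F)-I(\mu)\}\;,\qquad
I(\mu)\;=\;\sup_F\,\{\mu(F)-\Lambda(F)\}\;.
\end{equation}
In the irreducible case, the maximum is attained at
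$\mu=\nabla\Lambda(F)$. Finally, if $\pi$ is a positive stationary state
and $F=(d\mu/d\pi)^{1/2}$, the test functions $u=F+\epsilon$,
$\epsilon\downarrow0$, give
\begin{equation}
\label{a2}
I(\mu)\;\ge\;-\,\pi(F\,LF)\;.
\end{equation}

\end{document}
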